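# Exact Bounds on the Nonlinear Tight-Binding Coefficients of Bose-Einstein Condensates in a Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the nonlinear tight-binding approximation, a condensate in an optical lattice obeys a discrete equation with degree of nonlinearity $\alpha=4/(2+D)$. This law was obtained in four limiting cases, where the effective dimensionality $D$ of a site is an integer. We extend it to every atom number and every harmonic well, by proving that the $D$ defined by the exact Gross-Pitaevskii chemical potential lies between two explicit sums over the trap axes. This gives the optimal range $4/5<\alpha<2$, and the four limits with error bounds uniform in the anisotropy. We also show that the chemical potential is concave at any lattice depth. Finally, in one dimension, we find two hopping rates that make the tight-binding Bogoliubov formula a lower bound on the true spectrum at any depth and repulsion. For single-well lattices its relative error is bounded explicitly, in proportion to the tunneling rate.

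## I. INTRODUCTION

A deep optical lattice cuts a Bose-Einstein condensate into a chain of small condensates coupled by tunneling. If their shapes are rigid, the Gross-Pitaevskii equation (GPE) reduces to the cubic discrete nonlinear Schrödinger equation [1]. Error bounds for this reduction are known for weak nonlinearity [2].

In many experiments the repulsion is strong enough to deform each condensate. Smerzi and Trombettoni [3] therefore let the normalized on-site orbital follow the population $N_j=|\psi_j|^2$:

$$\Psi(\vec r,t)=\sum_j\psi_j(t)\,\Phi_j(\vec r;N_j).\tag{1}$$

Apart from population-dependent hopping terms, proportional to a coefficient $\chi$, their discrete nonlinear equation (DNL) for a uniform lattice is

$$i\hbar\dot\psi_j=-K(\psi_{j+1}+\psi_{j-1})+\mu(N_j)\psi_j .\tag{2}$$

They treated each well as harmonic, and assumed the interaction chemical potential $\mu^{int}$ to be either far above or far below each oscillator quantum $\hbar\omega_i$. With a Thomas-Fermi profile along $D$ axes and a Gaussian along the others, they found

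$$\mu(N_j)-\mu(0)=U_\alpha|\psi_j|^\alpha,\qquad \alpha=\frac4{2+D},\qquad D=0,1,2,3.\tag{3}$$

Eq. (3) has no error estimate and does not cover the crossovers between these cases. The crossovers have been studied numerically [4,5] and with interpolating formulas [6], and related corrections enter effective two-mode models [7]. Rigorous work controls the ground-state energy in limiting regimes [8,9]. The dynamics, however, depends on the second derivative of that energy, $d\mu/dN$.

The status of the Bogoliubov spectrum of Ref. [3] is similar. It has been compared with numerical solutions [10] and recovered for strong Kronig-Penney barriers [11]. At arbitrary depth, its long-wavelength slope is known [5,12].

Here we replace these approximations by inequalities that require no small parameter. Sections II–V deal with the nonlinearity and Section VI with the hopping rates.

## II. A CONTINUOUS EFFECTIVE DIMENSIONALITY

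We set $\hbar=2m=1$ and absorb the coupling constant $g_0>0$ into $N$. The on-site ground state $u=\sqrt N\,\Phi>0$ solves

$$-\nabla^2u+Vu+u^3=\mu u,\qquad \rho=u^2,\qquad N=\int\rho .\tag{4}$$

As in Ref. [3], the well is harmonic:

$$V=\sum_{i=1}^d\varepsilon_i^2x_i^2,\qquad \varepsilon_i=\hbar\omega_i/2,\qquad d\le3 .$$

The frequencies are arbitrary. With $\langle f\rangle=N^{-1}\int\rho f$, the relevant energies are

$$\nu=\mu-\sum_i\varepsilon_i,\qquad \bar\rho=\langle\rho\rangle=\mu^{int},\qquad \Gamma=N\frac{d\mu}{dN}.\tag{5}$$

We define the local degree of nonlinearity of the DNL, and the local scaling exponent of $\mu^{int}$, by

$$\alpha=2\frac{d\ln\nu}{d\ln N}\equiv\frac4{2+D},\qquad \frac{d\ln\mu^{int}}{d\ln N}\equiv\frac2{2+D^{int}} .\tag{6}$$

Let $r_i=\mu^{int}/\hbar\omega_i$ and $C_d=(4/3)^d$. Our main result is that, *for every $N>0$ and all frequencies*,

$$\boxed{\;D_-\equiv\sum_i\frac{r_i}{2+\sqrt{4+r_i^2}}\;\le\;D\;\le\;\sum_i\min(1,C_dr_i)\equiv D_+,\qquad D<d,\;}\tag{7}$$

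and

$$\sum_i\frac{r_i}{2+r_i}\le D^{int}\le\sum_i\min\Big(1+\frac1{r_i},\,C_dr_i\Big).\tag{8}$$

Eq. (7) has two consequences. First, no crossover takes the exponent outside the range spanned by the limiting cases:

$$\frac4{2+d}<\alpha<2,\qquad \Big(\frac{N_2}{N_1}\Big)^{\frac2{2+d}}<\frac{\nu(N_2)}{\nu(N_1)}<\frac{N_2}{N_1}\quad (N_1<N_2).\tag{9}$$

Both constants are optimal, since $D\to0$ when all $r_i\to0$, and $D\to d$ when all $r_i\to\infty$.

Second, each term of $D_-$ is at least $1-2/r_i$. For any set $I$ of $k$ axes we therefore have

$$-2\sum_{i\in I}\frac{\hbar\omega_i}{\mu^{int}}\;\le\;D-k\;\le\;C_d\sum_{i\notin I}\frac{\mu^{int}}{\hbar\omega_i}.\tag{10}$$

For $k=0,1,2,3$ this proves the Gaussian, cigar, pancake and three-dimensional exponents of Eq. (3), with explicit errors.

## III. THE ON-SITE GROUND STATE

For each $N$ the ground state is unique and smooth, and it is log-concave when $V$ is convex. These facts are proved in Ref. [8] for $d=3$, by arguments that also apply for $d=1,2$.

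The operators

$${\cal L}_-=-\nabla^2+V-\mu+\rho,\qquad {\cal L}_+={\cal L}_-+2\rho$$

have discrete spectra. The first is nonnegative, with kernel spanned by $u$. The second is strictly positive, so $u$ depends smoothly on $\mu$ by the implicit function theorem.

Write $u=e^{-v}$ and $v_i=\partial_iv$. Let $H\ge0$ be the Hessian of $v$, with columns $H_i=\nabla v_i$. Define

$$L=\nabla^2-2\nabla v\cdot\nabla,\qquad \Lambda=-L+2\rho,$$

so that ${\cal L}_-(uf)=-uLf$ and ${\cal L}_+(uf)=u\Lambda f$. Integration by parts gives

$$\langle fLg\rangle=-\langle\nabla f\cdot\nabla g\rangle,\qquad \langle f\partial_i\rho\rangle=-\tfrac12\langle\rho\,\partial_if\rangle,\qquad 2\langle fv_i\rangle=\langle\partial_if\rangle .\tag{11}$$

We apply these rules only to *tempered* functions, meaning smooth functions whose derivatives of all orders grow at most polynomially. Since $u$ decays faster than any exponential, there are no boundary terms.

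The functions we need are indeed tempered. For $v$, this follows from the Harnack inequality and interior elliptic estimates on balls of radius $1/(1+|x|)$. Next, let $uf$ be a finite-energy solution of $-Lf=g$ or $\Lambda f=g$, with $g$ tempered. Convexity gives $x\cdot\nabla v\ge v(x)-v(0)\ge|x|$ at large $|x|$. Hence, for large $n$, $-L|x|^n\ge|g|$ outside a ball. The maximum principle for ${\cal L}_\pm$ then bounds $|f|$ there by a multiple of $|x|^n$, and interior estimates bound its derivatives.

The response function $w=\partial_\mu\ln u$ satisfies

$$\Lambda w=1,\qquad 2\langle\rho w\rangle=1,\qquad 2\Gamma\langle w\rangle=1 .\tag{12}$$

The first relation is the $\mu$ derivative of Eq. (4). The second is its average, and the third is $dN/d\mu=2N\langle w\rangle$.

It follows that $d(N\bar\rho)/d\mu=2N$, so $d\ln\bar\rho/d\ln N=2\Gamma/\bar\rho-1$. The definition of $D^{int}$ thus becomes

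$$1-\frac\Gamma{\bar\rho}=G(D^{int}),\qquad G(X)=\frac X{2(2+X)} .\tag{13}$$

In terms of $v$, Eq. (4) reads $\nabla^2v-|\nabla v|^2+V+\rho=\mu$. Differentiating once and twice in space, we get

$$Lv_i+2\varepsilon_i^2x_i+\partial_i\rho=0,\qquad 2H^2-LH=\nabla\nabla(V+\rho).\tag{14}$$

We average the first equation against $f$, and average the diagonal of the second:

$$2\varepsilon_i^2\langle x_if\rangle=\langle H_i\cdot\nabla f\rangle+\tfrac12\langle\rho\,\partial_if\rangle,\tag{15}$$

$$\langle|H_i|^2\rangle=\varepsilon_i^2-\frac1{2N}\int(\partial_i\rho)^2<\varepsilon_i^2 .\tag{16}$$

Let $\tau_i=\langle v_i^2\rangle=\frac12\langle H_{ii}\rangle$ be the kinetic energy per atom along axis $i$. Eq. (16) gives $2\tau_i<\varepsilon_i$. Eq. (15) with $f=x_i$ gives the virial relation $\varepsilon_i^2\langle x_i^2\rangle=\tau_i+\bar\rho/4$.

We also need a known moment inequality for log-concave densities [13]. The function $t\,v(x/t)$ is jointly convex for $t>0$. By Prékopa's theorem, which states that marginals of log-concave functions are log-concave, $t^d\int\rho^t$ is log-concave in $t$. Comparing $t=1,2,3$, we obtain

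$$\langle\rho^2\rangle\le C_d\,\bar\rho^{\,2}.\tag{17}$$

Now put $\eta_i=\varepsilon_ix_i-v_i$. Then $\langle\eta_i^2\rangle=2\tau_i+\bar\rho/4-\varepsilon_i$ is the oscillator energy of axis $i$ above its zero-point value. Averaging Eq. (4), we find

$$\nu=\bar\rho\Big(1+\frac Y4\Big),\qquad Y=\sum_iy_i,\qquad y_i=\frac{4\langle\eta_i^2\rangle}{\bar\rho}=1-\frac{4(\varepsilon_i-2\tau_i)}{\bar\rho}<1 .\tag{18}$$

Each $y_i$ satisfies

$$\frac{r_i}{2+\sqrt{4+r_i^2}}\le y_i\le\frac{C_d\,r_i}4 .\tag{19}$$

For the lower bound, $\langle x_iv_i\rangle=1/2$ and the Schwarz inequality give $\tau_i(\tau_i+\bar\rho/4)\ge\varepsilon_i^2/4$. This is the same as $(2\tau_i+\bar\rho/4)^2\ge\varepsilon_i^2+\bar\rho^2/16$, and we insert $\varepsilon_i=\bar\rho/2r_i$.

For the upper bound, Eq. (14) gives $(-L+2\varepsilon_i)\eta_i=-\partial_i\rho$. Therefore

$$\langle|\nabla\eta_i|^2\rangle+2\varepsilon_i\langle\eta_i^2\rangle=\tfrac12\langle\rho\,\partial_i\eta_i\rangle\le\langle|\nabla\eta_i|^2\rangle+\tfrac1{16}\langle\rho^2\rangle,$$

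and we apply Eq. (17).

## IV. THE DEGREE OF NONLINEARITY

The remaining task is to bound $\Gamma$. Consider

$$F(\theta)=2\langle\rho\theta\rangle-\tfrac12\langle\theta\Lambda\theta\rangle,\qquad\langle\theta\rangle=0 .$$

By Eq. (12), the function $\theta_*=1-2\Gamma w$ has zero average and satisfies $\Lambda\theta_*=2\rho-2\Gamma$. It is therefore the maximizer of $F$, and

$$\max F=\langle\rho\theta_*\rangle=\bar\rho-\Gamma .\tag{20}$$

Every tempered $\theta$ with zero average can be written as $\theta=L\phi$, with $\phi$ tempered. The field $\xi=\nabla\phi$ describes a displacement of the atoms, since $\rho\theta=\nabla\cdot(\rho\xi)$.

This change of variables is familiar from optimal transport. Along displacements, the interaction energy is convex [14], and so is the kinetic energy at a log-concave density [15]. For our purpose its advantage is that it almost separates the axes of the trap.

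From $\nabla L\phi=L\xi-2H\xi$, Eq. (11) and the symmetry $\partial_k\xi_i=\partial_i\xi_k$, we have

$$\tfrac12\langle|\nabla\theta|^2\rangle=\tfrac12\langle|L\xi|^2\rangle+2\sum_i\langle\nabla\xi_i\cdot H\nabla\xi_i\rangle+\langle\xi\cdot(2H^2-LH)\xi\rangle .$$

By Eq. (14), the last term equals $2\sum_i\varepsilon_i^2\langle\xi_i^2\rangle+\langle\xi\cdot(\nabla\nabla\rho)\xi\rangle$.

Set $P=\rho^2/2$ and $b=\nabla\cdot\xi$. Integrating by parts, we find

$$\begin{aligned}N\big\langle\xi\cdot(\nabla\nabla\rho)\xi+\rho\theta^2\big\rangle&=\int\big[\xi\cdot(\nabla\nabla P)\xi+2Pb^2+2b\,\xi\cdot\nabla P\big]\\&=\int P\Big[b^2+\sum_i|\nabla\xi_i|^2\Big].\end{aligned}$$

Since also $2\langle\rho\theta\rangle=\langle\rho b\rangle$, we arrive at

$$F=\langle\rho b\rangle-\tfrac12\langle\rho b^2\rangle-\sum_iQ_i(\xi_i),\tag{21}$$

$$Q_i(f)=\Big\langle\tfrac12(Lf)^2+2\varepsilon_i^2f^2+2\nabla f\cdot H\nabla f+\tfrac12\rho|\nabla f|^2\Big\rangle .\tag{22}$$

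We need two properties of $Q_i$. The first follows from $\frac12(Lf)^2+2\varepsilon_i^2f^2\ge-2\varepsilon_ifLf$:

$$Q_i(f)\ge2\varepsilon_i\langle|\nabla f|^2\rangle+2\langle\nabla f\cdot H\nabla f\rangle .\tag{23}$$

The second concerns the associated bilinear form, and follows from $Lx_i=-2v_i$ and Eq. (15):

$$Q_i(x_i,g)=4\langle H_i\cdot\nabla g\rangle+\langle\rho\,\partial_ig\rangle,\qquad Q_i(x_i)=8\tau_i+\bar\rho .\tag{24}$$

To bound $\max F$ from below, we choose the dilation

$$\xi_i=\frac{z_ix_i}{2+Z},\qquad z_i=\frac{\bar\rho}{\bar\rho+8\tau_i}\ge\frac{r_i}{2+r_i},\qquad Z=\sum_iz_i .\tag{25}$$

Eqs. (21) and (24) then give $F=\bar\rho\,G(Z)$.

To bound it from above, we assign to each axis the number

$$\beta_i=\frac1{\bar\rho}\,\sup_f\big[2\langle\rho\,\partial_if\rangle-Q_i(f)\big],\qquad B=\sum_i\beta_i .$$

For any constant $t$ we have $\frac12b^2\ge tb-\frac12t^2$. Inserting this in Eq. (21) and maximizing over each $\xi_i$ separately, we get

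$$F\le\bar\rho\Big[\frac{t^2}2+\frac{(1-t)^2}4B\Big].$$

At $t=B/(2+B)$ the right-hand side is $\bar\rho\,G(B)$. Because $G$ is increasing, Eqs. (13) and (20) yield

$$Z\le D^{int}\le B .\tag{26}$$

We estimate $\beta_i$ in two ways. The first is suited to a tightly confined axis. It uses Eq. (17) and only the first term of Eq. (23):

$$\beta_i\le\frac{\langle\rho^2\rangle}{2\varepsilon_i\bar\rho}\le C_dr_i .\tag{27}$$

The second is suited to a weakly confined axis. We subtract the dilation by writing $f=x_i+g$. Eq. (24) gives

$$2\langle\rho\,\partial_if\rangle-Q_i(f)=\bar\rho-8\tau_i-8\langle H_i\cdot\nabla g\rangle-Q_i(g).$$

For every vector $a$, completing squares and using $H\ge0$, we have

$$-4H_i\cdot a-2\varepsilon_i|a|^2\le\frac{2|H_i|^2}{\varepsilon_i},\qquad -4H_i\cdot a-2a\cdot Ha\le2H_{ii}.$$

We add these inequalities with $a=\nabla g$, and use Eqs. (16) and (23). The result is

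$$-8\langle H_i\cdot\nabla g\rangle-Q_i(g)\le2\varepsilon_i+4\tau_i .$$

Hence

$$\beta_i\le1+\frac{2(\varepsilon_i-2\tau_i)}{\bar\rho}=1+\frac{1-y_i}2\le1+\frac1{r_i}.\tag{28}$$

Eqs. (25)–(28) prove Eq. (8).

To obtain Eq. (7), we combine Eqs. (13) and (18) into the exact relation

$$2+D=\frac{2\nu}\Gamma=R(Y,D^{int}),\qquad R(Y,X)=\frac{(4+Y)(2+X)}{4+X}.\tag{29}$$

The function $R$ increases in both arguments, and $R(X,X)=2+X$. By Eqs. (8) and (19), both $Y$ and $D^{int}$ are at least $D_-$. Thus $D\ge D_-$.

For the upper bound, Eq. (28) allows $\beta_i$ to exceed one, but only by half the amount by which $y_i$ falls short of one. Let $I$ be the set of axes with $C_dr_i\ge1$, and put $\Delta=\sum_{i\in I}(1-y_i)\ge0$. We use Eq. (28) for the axes in $I$, and Eqs. (19) and (27) for the others. This gives

$$Y\le D_+-\Delta,\qquad D^{int}\le D_++\Delta/2 .$$

Consequently

$$D\le R\Big(D_+-\Delta,\;D_++\frac\Delta2\Big)-2=D_+-\Delta\,\frac{1+D_++\Delta/2}{4+D_++\Delta/2}\le D_+ .\tag{30}$$

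If $I$ contains all the axes, then $\Delta>0$ by Eq. (18), and $D<D_+=d$. Otherwise $D_+<d$. This completes the proof of Eq. (7).

## V. LATTICES OF ARBITRARY DEPTH

The inequality $\alpha<2$ holds without the harmonic approximation, and in a stronger form. Let $V$ be any smooth, nonconstant potential that is periodic in some coordinates and tends to $+\infty$ in the remaining ones, if there are any. Integrals now extend over one cell. This includes the full optical lattice with its transverse trap, at any depth.

Denote $\mu$ derivatives by dots. Eq. (4) gives

$${\cal L}_+\dot u=u,\qquad {\cal L}_+\ddot u=2\dot u-6u\dot u^2 .$$

The inverse of ${\cal L}_+$ has a positive kernel, so $w=\dot u/u>0$. Using $\int u\ddot u=\int\dot u\,{\cal L}_+\ddot u$, we obtain

$$\ddot N=6\int\dot u^2-12\int u\dot u^3=6\int\rho w^2(1-2\rho w).$$

The equation $\Lambda w=1$ reads $-\nabla\cdot(\rho\nabla w)=\rho(1-2\rho w)$. We multiply it by $\min(w,T)^2$, integrate, and let $T\to\infty$. This gives

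$$\frac{d^2N}{d\mu^2}=12\int\rho\,w\,|\nabla w|^2>0 .\tag{31}$$

The integral cannot vanish, since a constant $w$ would make $\rho$, and then $V$, constant.

Thus *$\mu(N)$ is strictly concave*. The effective on-site interaction $d\mu/dN$ decreases with the filling, and $\Gamma<\mu(N)-\mu(0)$.

## VI. EXCITATION SPECTRA

We now turn to the hopping rates. We consider the one-dimensional GPE, which applies when the transverse motion is frozen, with a smooth potential of period one. Energies are then measured in units of $E_R/\pi^2$, where $E_R$ is the recoil energy.

Let $u=\sqrt N\,\Phi$ be the periodic ground state, with $\int_0^1\Phi^2dx=1$. We define

$$\frac1{K_1}=\int_0^1\frac{dx}{\Phi^2},\qquad\frac1{K_2}=\int_0^1\frac{dx}{(\Phi+2N\partial_N\Phi)^2},\tag{32}$$

and

$$\omega_{TB}^2(q)=K_1S\,(2\Gamma+K_2S),\qquad S=4\sin^2\frac q2 .\tag{33}$$

The rate $K_1$ is Leggett's expression for the superfluid fraction [16]. Eq. (33) has the form found in Refs. [3,10] for a condensate at rest. To first order in $\chi$, the rates used there are $K_1=K+2\chi N$ and $K_2=K+6\chi N$.

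With the choice (32), the lowest Bogoliubov band $\omega(q)$ of the continuous GPE satisfies, *at every depth and interaction strength*,

$$\Big(1-2\delta\sin^2\frac q2\Big)\,\omega(q)\le\omega_{TB}(q)\le\omega(q),\tag{34}$$

where $0\le\delta\le1$ is defined in Eq. (38). If $V$ is even and nondecreasing on $[0,\frac12]$, as is $V_0\sin^2\pi x$, then also

$$2\delta\le K_1\Big(1+\frac{\rho(0)}4\Big)^3 .\tag{35}$$

At bounded peak mean-field energy $\rho(0)$, the relative error of Eq. (33) is therefore at most of order $K_1$ over the whole Brillouin zone.

To derive Eq. (34), recall that the squared Bogoliubov frequencies are the eigenvalues of ${\cal L}_-{\cal L}_+$. Both factors are strictly positive on functions with $f(x+1)=e^{iq}f(x)$, $0<q<2\pi$. Hence $1/\omega=\|{\cal L}_+^{-1/2}{\cal L}_-^{-1/2}\|$, that is,

$$\omega^2(q)=\inf_{f,g}\frac{(g,{\cal L}_-g)\,(f,{\cal L}_+f)}{|(f,g)|^2}.$$

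We factor out a different positive function for each operator, writing $g=u\theta$ and $f=\dot u\eta$. Since ${\cal L}_-u=0$ and ${\cal L}_+\dot u=u$, we get

$$\omega^2(q)=\inf_{\theta,\eta}\frac{\int u^2|\theta'|^2\;\big[\int\dot u^2|\eta'|^2+\int u\dot u\,|\eta|^2\big]}{\big|\int u\dot u\,\eta^*\theta\big|^2}.\tag{36}$$

Introduce

$$M=\int u\dot u=\frac N{2\Gamma},\qquad J_1=\Big(\int u^{-2}\Big)^{-1}=NK_1,\qquad J_2=\Big(\int\dot u^{-2}\Big)^{-1}=\frac{M^2K_2}N .$$

In these terms $\omega_{TB}^2=SJ_1(M+SJ_2)/M^2$.

The Bloch condition and the Schwarz inequality imply, at every point $x$,

$$S|\theta(x)|^2=\Big|\int_x^{x+1}\theta'\Big|^2\le\frac1{J_1}\int u^2|\theta'|^2,\qquad S|\eta(x)|^2\le\frac1{J_2}\int\dot u^2|\eta'|^2 .\tag{37}$$

We average both inequalities with the weight $u\dot u/M$. The numerator of Eq. (36) is then at least $\omega_{TB}^2\int u\dot u|\theta|^2\int u\dot u|\eta|^2$. The Schwarz inequality for the denominator gives $\omega\ge\omega_{TB}$.

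For the opposite bound we take, on $[0,1]$,

$$\theta=1+(e^{iq}-1)a_1,\qquad \eta=1+(e^{iq}-1)a_2,$$

$$a_1(x)=J_1\int_0^xu^{-2},\qquad a_2(x)=J_2\int_0^x\dot u^{-2}.$$

Both $a_1$ and $a_2$ increase from 0 to 1, so $|\eta|\le1$. The numerator of Eq. (36) is thus at most $SJ_1(SJ_2+M)$. For the denominator,

$$\mathrm{Re}\int u\dot u\,\eta^*\theta=M\Big(1-\frac{\delta S}2\Big),\qquad \delta=\frac1M\int u\dot u\,(a_1+a_2-2a_1a_2).\tag{38}$$

This proves Eq. (34). Its $q\to0$ limit is the known sound velocity $\sqrt{2K_1\Gamma}$ [5,12].

We next prove Eq. (35). By symmetric rearrangement and uniqueness, $\rho$ is even and nonincreasing on $[0,\frac12]$. On this interval

$$(\rho w')'=\rho(2\rho w-1),\qquad w'(0)=w'(\tfrac12)=0 .\tag{39}$$

Suppose that $w'<0$ on a maximal subinterval. Then $2\rho w$ decreases strictly there. But $\rho w'$ vanishes at both ends, so Eq. (39) requires $2\rho w\le1$ at the left end and $2\rho w\ge1$ at the right end. This contradiction shows that $w'\ge0$.

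Eq. (39) at $x=0$ now gives $w(0)\ge1/[2\rho(0)]$. Integrating Eq. (39) from $x$ to $\frac12$ gives $w'(x)\le\frac12-x$. Therefore

$$\frac{w(1/2)}{w(0)}\le\kappa\equiv1+\frac{\rho(0)}4 .$$

Since $J_2\le w(\frac12)^2J_1$, on $[0,\frac12]$ we have

$$a_1\le \frac{J_1x}{\rho(x)},\qquad a_2\le\frac{\kappa^2J_1x}{\rho(x)} .$$

The integrand in Eq. (38) is symmetric about $x=\frac12$, and $M\ge Nw(0)$. It follows that

$$\delta\le\frac2M\int_0^{1/2}\rho w\,(a_1+a_2)\,dx\le\frac{K_1\kappa(1+\kappa^2)}4\le\frac{K_1\kappa^3}2,$$

which is Eq. (35).

## VII. SOUND WAVES AND NUMERICAL ESTIMATES

For the DNL (2), Ref. [3] gives the sound velocity on a Bloch wave of quasimomentum $|p|<\pi/2$ as

$$v_s=2K\sin p\pm\sqrt{2K\Gamma\cos p}.$$

The wave is energetically unstable when $2K\sin^2p>\Gamma\cos p$.

For harmonic wells, Eq. (7) bounds the only on-site parameter in these formulas:

$$\frac{2\nu}{2+D_+}\le\Gamma\le\frac{2\nu}{2+D_-}.\tag{40}$$

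In particular, an array of three-dimensional wells at rest always has

$$\tfrac45K\nu<v_s^2<2K\nu .$$

Moreover, the energetic instability is absent if $K\sin^2p\le\frac15\nu\cos p$, and present if $K\sin^2p\ge\frac12\nu\cos p$. These statements hold whatever the well frequencies.

As an example we use the values quoted in Ref. [3] for the experiment [17] at $V_0=5E_R$. The well frequencies are $16.1$ kHz along the lattice and $90$ Hz radially, and $\mu^{int}/2\pi\hbar=2$ kHz. Then $r_x\simeq0.124$ and $r_y=r_z\simeq22.2$. Substitution in Eq. (7) gives

$$1.85<D<2.30,\qquad0.93<\alpha<1.04 .$$

For the harmonic well with these parameters, the pancake value $\alpha=1$ is thus correct to within $0.07$.

## VIII. CONCLUSIONS

The effective dimensionality of a lattice site is a continuous quantity that obeys explicit bounds, with each axis of a harmonic well contributing at most one unit. The degree of nonlinearity therefore stays in the optimal range $4/5<\alpha<2$ through all crossovers, and the integer laws of Ref. [3] hold with controlled errors. The chemical potential is concave for the full lattice potential at any depth. In one dimension, the rates $K_1$ and $K_2$ turn the tight-binding dispersion relation of a condensate at rest into a two-sided estimate of the exact Bogoliubov band.

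These results concern the coefficients of the DNL and the linear spectrum. They do not give an error bound for large-amplitude time-dependent solutions, where the use of the DNL still rests on the adiabatic assumption in Eq. (1).
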